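\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\newcommand{\cC}{\mathcal{C}}

\title{Minimal strong digraphs outside a minor-closed class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartell and Seymour studied the minimal strongly-connected digraphs that are not planar, not outerplanar, or not series-parallel. We treat every minor-closed class $\cC$, and in particular every surface. The minimal strongly-connected digraphs outside $\cC$ have bounded path-width, and one finite automaton generates exactly these digraphs, orientations included.

They also satisfy an approximate min-max theorem. If every fractional packing of them in a digraph has value at most $k$, then deleting $O(k\log k\log\log k)$ vertices puts every strong component in $\cC$, and such vertices can be found in polynomial time. This extends Seymour's theorem on packing directed cycles fractionally to all minor-closed classes, with the same order of growth.
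\end{abstract}

\section{Introduction}

Which strong (that is, strongly-connected) digraphs fail to embed in a given surface, although all their proper strong subdigraphs embed in it? More generally, let $\cC$ be a minor-closed class of simple graphs that contains $K_1$. We say that a digraph is {\em in $\cC$} if its underlying simple graph is. A {\em $\cC$-obstruction} is a strong digraph that is not in $\cC$, and it is {\em minimal} if none of its proper subdigraphs is a $\cC$-obstruction.

For undirected graphs, the graph minor theorem~\cite{GM20} shows that the minimal graphs outside $\cC$ are subdivisions of finitely many graphs. Strong digraphs behave differently, because edges that are useless for the excluded minor may be needed for strong connectivity. Bartell and Seymour~\cite{BS} listed the minimal obstructions for outerplanar and for series-parallel graphs, and both lists are infinite even up to subdivision. For planar graphs they found seven infinite families of underlying graphs, and gave partial results on which orientations occur. Their proofs analyse the ways of adding edges to subdivisions of a few particular graphs. Our first theorem holds for all classes. (Path-width always refers to the underlying undirected graph.)

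\begin{thm}\label{width}
For every minor-closed class $\cC$ there is an integer $c$ such that every minimal $\cC$-obstruction has path-width at most $c$.
\end{thm}

This leads to an exact finite description. Consider words in the letters $v_i$ and $e_{ij}$, where $i,j\in\{0,\ldots,c\}$ and $i\ne j$. Reading from left to right, $v_i$ creates a vertex with label $i$, and $e_{ij}$ creates an edge from the latest vertex with label $i$ to the latest with label $j$ (both must exist). The word {\em spells} the resulting digraph. The digraphs that can be spelled are those of path-width at most $c$. For instance, the diwheels of~\cite{BS}, which are the wheels oriented so that every triangle is directed, are spelled by the words
$$v_0\,v_1\,e_{01}\,v_2\,e_{12}\,e_{20}\,(v_3\,e_{03}\,e_{32}\,v_2\,e_{32}\,e_{20})^{n}\,e_{12}\qquad(n\ge1).$$

\begin{thm}\label{automaton}
For every minor-closed class $\cC$ there is a finite automaton such that a digraph is a minimal $\cC$-obstruction if and only if it is spelled by a word that the automaton accepts.
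\end{thm}

The main work of the paper concerns how obstructions lie in an arbitrary digraph $D$. A {\em fractional packing} assigns a nonnegative number to each $\cC$-obstruction contained in $D$, so that the obstructions containing any one vertex receive at most one in total. Its {\em value} is the sum of all the numbers. If deleting a set $X$ of vertices puts every strong component in $\cC$, then no fractional packing has value more than $|X|$. We prove an approximate converse.

\begin{thm}\label{packing}
For every minor-closed class $\cC$ there is a constant $C$ with the following property. Let $D$ be a digraph and $k\ge1$, and suppose that every fractional packing of $\cC$-obstructions in $D$ has value at most $k$. Then there exists $X\subseteq V(D)$ with
$$|X|\le Ck\log(4k)\log\log(4k)$$
such that every strong component of $D\setminus X$ is in $\cC$.
\end{thm}

\begin{thm}\label{algorithm}
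For fixed $\cC$ and a suitable constant $C$, a set $X$ as in \ref{packing} can be found in polynomial time. Consequently the minimum number $\tau$ of vertices whose deletion puts every strong component in $\cC$ can be approximated within a factor $O(\log\tau\log\log\tau)$.
\end{thm}

The bound in \ref{packing} is optimal up to the double logarithm, already for planarity. Take a cubic expander with $n$ vertices and girth $\Omega(\log n)$, and replace each edge by a directed cycle of length two. Fractional packings then have value $O(n/\log n)$, while the planar separator theorem shows that $\Omega(n)$ vertices must be deleted. Nor can fractional packings be replaced by disjoint ones: a large grid in the projective plane has no two disjoint nonplanar subgraphs, and cannot be made planar by few deletions.

Two special cases are well known. When $\cC$ is the class of edgeless graphs, the minimal obstructions are the directed cycles. Then \ref{packing} is a theorem of Seymour~\cite{Sey}, and \ref{algorithm} is due to Even, Naor, Schieber and Sudan~\cite{ENSS}. When every edge of $D$ is in a directed cycle of length two, the problem is undirected. In that case the existence of some bound in \ref{packing} follows from Liu's proof~\cite{Liu} of Thomas' conjecture on packing minors half-integrally; see also Paul, Protopapas, Thilikos and Wiederrecht~\cite{PPTW}. Both use the graph minor structure theorem, and neither gives a nearly linear bound.

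There are packing theorems in digraphs for cycles~\cite{RRST}, for odd cycles~\cite{KKKX} and for certain butterfly minors~\cite{AKKW}, and algorithms for some cases of removing finitely many forbidden subdigraphs from all strong components~\cite{NRSS}. But we know of no earlier bound of any size in \ref{packing} for general digraphs when $\cC$ is the class of planar graphs. One difficulty is that a minimal obstruction need not be a union of boundedly many directed paths.

Here is the plan. In section \ref{sec:tree} we deduce from the vital linkage theorem that a subdivision can be rerouted to miss one part of any model of a suitably large tree. Section \ref{sec:width} combines this with an argument about circulations to prove \ref{width} and \ref{automaton}. Section \ref{sec:reroute} proves a stronger rerouting theorem for undirected graphs. In section \ref{sec:packing} we use bounded path-width to cut an obstruction into pieces, and the rerouting theorem to discard one of them; this yields \ref{packing}. Section \ref{sec:alg} gives the algorithm.

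\section{Subdivisions that miss part of a tree}\label{sec:tree}

Graphs and digraphs are finite and loopless, but we permit parallel edges and directed cycles of length two. Paths, cycles, components and subdivisions in a digraph are those of its underlying graph, unless we call them directed or strong. Paths may have just one vertex, and ``disjoint'' means vertex-disjoint. A set of vertices is {\em connected} if it induces a non-null connected subgraph. Logarithms are natural.

Let $H$ be a connected simple graph with at least one edge. An {\em $H$-subdivision} in $G$ is a subgraph that is a subdivision of $H$, together with the injection taking $V(H)$ to its {\em branch vertices}. Two $H$-subdivisions are {\em equivalent} if they have the same injection. An {\em $H$-digraph} is a strong digraph containing an $H$-subdivision. It is {\em minimal} if no proper subdigraph is an $H$-digraph.

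\begin{thm}\label{finite}
For every minor-closed class $\cC$ there is a finite set $\mathcal H$ of connected simple graphs, each with an edge, such that a digraph is a $\cC$-obstruction if and only if it is an $H$-digraph for some $H\in\mathcal H$.
\end{thm}
\Proof
By~\cite{GM20}, $\cC$ has finitely many excluded minors. A graph that is minimal subject to being connected and having a given graph $M$ as a minor is a subdivision of a connected simple graph that has $M$ as a minor and has size bounded in terms of $M$. So we may take for $\mathcal H$ all connected simple graphs outside $\cC$ up to some size. This proves \ref{finite}.~\bbox

From now on $H$ is fixed, and $h=|V(H)|$. We need two results from the literature. A {\em linkage} is a subgraph whose components are paths. A linkage $L$ in $G$ is {\em vital} if $V(L)=V(G)$ and no other linkage of $G$ joins the same pairs of vertices. The first result is the path-width form of the vital linkage theorem of Robertson and Seymour~\cite{GM21} (see also \cite[Theorem 2]{AK}).

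\begin{thm}\label{vital}
For every $p$ there exists $g(p)$ such that every graph that has a vital linkage with at most $p$ components has path-width at most $g(p)$.
\end{thm}

If $T$ is a tree, a {\em $T$-model} in $G$ is a family of disjoint connected sets, its {\em parts}, indexed by $V(T)$, such that an edge joins two parts whenever their indices are adjacent. It is {\em $Z$-rooted} if every part meets $Z$. The second result is due to Hodor, La, Micek and Rambaud~\cite{HLMR}.

\begin{thm}\label{rooted}
Let $T$ be a tree, $G$ a graph and $Z\subseteq V(G)$, and suppose that $G$ has no $Z$-rooted $T$-model. Then there exist $U$ with $Z\subseteq U\subseteq V(G)$, and a path-decomposition of $G[U]$ with bags of size less than $2|V(T)|$, such that the neighbours of each component of $G\setminus U$ lie together in one bag.
\end{thm}

The next proof uses the familiar device of choosing a linkage with as few edges as possible outside a fixed subgraph (see for instance~\cite{GST}). When that subgraph is a tree, parity forces the linkage to be unique.

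\begin{thm}\label{tree}
There is a tree $T$, depending only on $H$, with the following property. Given an $H$-subdivision and a $T$-model in a graph $G$, there is an equivalent $H$-subdivision in $G$ that is disjoint from some part of the model.
\end{thm}
\Proof
Trees have unbounded path-width, so there is a tree $T_0$ with path-width more than $g(|E(H)|)$. Let $T$ be a tree containing $h+1$ disjoint copies of $T_0$. Given a $T$-model, form a tree $F$ in $G$ from a spanning tree of each part and one edge for each edge of $T$. Among the $H$-subdivisions equivalent to the given one, choose $S$ with $|E(S)\setminus E(F)|$ minimum.

\step{1}{No other $H$-subdivision in $S\cup F$ is equivalent to $S$.}
Let $S'\subseteq S\cup F$ be equivalent to $S$. By the choice of $S$, the two have the same edges outside $F$, so the symmetric difference of their edge-sets lies in $F$. Every vertex has even degree in this symmetric difference. Since $F$ is a tree, it is empty. This proves (1).

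\medskip
Let $W$ be the set of branch vertices, let $L=S\setminus W$, and let $G_1=(S\cup F)\setminus W$. Then $L$ is a linkage with at most $|E(H)|$ components. No other linkage of $G_1$ joins the same pairs, since substituting it for $L$ in $S$ would contradict (1).

For one of the copies of $T_0$, all the corresponding parts are disjoint from $W$. Suppose that each of these parts meets $S$, and therefore meets $L$. Split the spanning tree of each of them into disjoint subtrees, each containing exactly one vertex of $L$. In $G_1$, contract each of these subtrees onto its vertex of $L$, and delete all remaining vertices not in $L$. The resulting graph $G_2$ contains $L$, has vertex set $V(L)$, and has $T_0$ as a minor.

A linkage of $G_2$ joining the same pairs as $L$ extends, by adding contracted edges, to such a linkage of $G_1$. The extension must be $L$, and no edge of $L$ was contracted, so the original linkage is $L$. Thus $L$ is vital in $G_2$, contrary to \ref{vital}. This proves \ref{tree}.~\bbox

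We fix this tree $T$, and put $b=2|V(T)|$.

\begin{thm}\label{separator}
Let $G$ contain an $H$-subdivision, and let $Q_1,\ldots,Q_{2b+1}$ be disjoint connected sets, each meeting every $H$-subdivision in $G$. Then there exists $Y\subseteq V(G)$ such that
\begin{itemize}
\item $Y$ is the union of at most $b$ sets, each of which is some $Q_i$ or a single vertex outside all the $Q_i$; and
\item each component of $G\setminus Y$ includes at most $b$ of the sets $Q_i$.
\end{itemize}
\end{thm}
\Proof
Contract each $Q_i$ to a vertex, forming a graph $G'$, and let $Z$ be the set of these vertices. A $Z$-rooted $T$-model in $G'$ would give a $T$-model in $G$ with each part including some $Q_i$, contrary to \ref{tree}. So \ref{rooted} applies to $G'$ and $Z$. Let the bags be $W_1,\ldots,W_s$, and choose $i$ minimum such that $W_1\cup\cdots\cup W_i$ contains more than $b$ vertices of $Z$. At most $b$ vertices of $Z\setminus W_i$ lie in earlier bags, and at most $b$ lie in later bags. No component of $G'\setminus W_i$ meets both an earlier and a later bag. Hence the subset of $V(G)$ corresponding to $W_i$ will do. This proves \ref{separator}.~\bbox

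\section{The path-width and automaton theorems}\label{sec:width}

We begin with a variant of the deletion lemma of Bartell and Seymour~\cite[2.1]{BS}. Their proof counts directed cycles; we use a generic circulation, which lets us protect a given strong subdigraph.

\begin{thm}\label{circulation}
Let $K$ be a strong digraph, let $R$ be a strong subdigraph (possibly one vertex), and let $C$ be a cycle of $K$ with an edge not in $R$. Then there is a nonempty set $X\subseteq E(C)\setminus E(R)$ such that every component of $K\setminus X$ is strong, and every cycle of $K$ contains all or none of $X$.
\end{thm}
\Proof
The real circulations of $K$ form a vector space. Since $K$ is strong, those that are positive on every edge form a nonempty open subset, which is not covered by finitely many proper subspaces. So there is a positive circulation $x$ such that $x(e)=x(f)$ only when every circulation agrees on $e$ and $f$.

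Every cycle supports a circulation with values $\pm1$. Let $\chi$ be such a circulation on $C$, with value $1$ on some edge outside $R$. Let $t$ be the least value of $x(e)$ over the edges $e\notin E(R)$ with $\chi(e)=1$, and let $X$ be the set of these edges that attain it. Every circulation is constant on $X$, so every cycle contains all or none of $X$.

Add to $x-t\chi$ a large circulation that is positive on $E(R)$ and zero elsewhere. The result is zero on $X$ and positive on all other edges. Hence every edge of $K\setminus X$ is in a directed cycle of $K\setminus X$, and so its components are strong. This proves \ref{circulation}.~\bbox

\begin{thm}\label{forest}
Let $S$ be an $H$-subdivision in a minimal $H$-digraph $K$. Then $K\setminus E(S)$ is a forest. Moreover, let $R$ be a strong subdigraph of $K$ containing the branch vertices of $S$, and let $F$ be the set of edges outside $R$ that are avoided by some $H$-subdivision equivalent to $S$. Then every cycle with all its edges in $E(R)\cup F$ is a cycle of $R$.
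\end{thm}
\Proof
If $K\setminus E(S)$ has a cycle, apply \ref{circulation} to it, with a one-vertex strong subdigraph. The component of $K\setminus X$ containing $S$ contradicts the minimality of $K$.

Now suppose that a cycle violates the second statement, and apply \ref{circulation} to it and $R$. Then $X\subseteq F$. Choose $e\in X$, and an $H$-subdivision $S'$ equivalent to $S$ and avoiding $e$. Each edge of $S'$ lies on a path of $S'$ between two vertices of $R$. As $R$ is connected, each edge of $S'$ outside $R$ lies in a cycle of $S'\cup R$. Such a cycle avoids $e$, and hence avoids $X$. So $S'$ avoids $X$, and again the minimality of $K$ is contradicted. This proves \ref{forest}.~\bbox

Feldmann and Marx~\cite{FM} proved that a digraph that is minimal subject to containing directed paths for $d$ prescribed ordered pairs has cutwidth at most $7d$. Path-width is at most cutwidth, so taking the pairs in a cycle gives:

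\begin{thm}\label{steiner}
A digraph that is minimal subject to being strong and containing $h$ prescribed vertices has path-width at most $7h$.
\end{thm}

By \ref{finite}, each minimal $\cC$-obstruction is a minimal $H$-digraph for some $H\in\mathcal H$. So the following implies \ref{width}.

\begin{thm}\label{widthH}
Every minimal $H$-digraph $K$ has path-width at most $7h+4b$.
\end{thm}
\Proof
Let $S$ be an $H$-subdivision in $K$, and let $R$ be a minimal strong subdigraph containing its branch vertices. Define $F$ as in \ref{forest}, and let $Z$ be the set of ends of the edges not in $E(R)\cup F$. Every $H$-subdivision equivalent to $S$ contains $Z$, so by \ref{tree} there is no $Z$-rooted $T$-model. Take $U$ and a path-decomposition as in \ref{rooted}.

\step{1}{Each component $A$ of $K\setminus U$ has path-width at most $7h+3b$.}
Since $Z\subseteq U$, every edge with an end in $A$ is in $E(R)\cup F$. Let $F_A$ be the subgraph formed by those in $F$. By \ref{forest}, $F_A$ is a forest, and each of its components has at most one vertex in $R$. Every vertex of $K$ has degree at least two, so each leaf of $F_A$ is in $R$ or is one of the at most $b$ neighbours of $A$. In particular each component of $F_A$ contains a neighbour of $A$. Thus $F_A$ has at most $b$ components, at most $b$ vertices in $R$, at most $2b$ leaves, and so at most $2b$ vertices of degree more than two.

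Delete from $A$ the vertices of $F_A$ that are in $R$ or have degree more than two in $F_A$. We have deleted at most $3b$ vertices, and what remains is a disjoint union of paths and a subgraph of $R$. With \ref{steiner}, this proves (1).

\medskip
For each such $A$, take a bag containing its neighbours, and add this bag to every bag of a path-decomposition of $A$ given by (1). Insert the resulting sequence just after the chosen bag. This produces a path-decomposition of $K$ of width at most $7h+4b$, and so proves \ref{widthH}.~\bbox

\noindent{\bf Proof of \ref{automaton}.}\ \
Let $c$ be as in \ref{width}. The vertices and edges of the digraph spelled by a word correspond to the positions of the word. The tail of the edge at an occurrence of $e_{ij}$ is the last earlier occurrence of $v_i$, and its head is the last earlier occurrence of $v_j$; so incidence is first-order definable in the word.

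Being strong, and containing a subdivision of a fixed graph, can be expressed by quantifying over sets of vertices and edges. By \ref{finite}, so can being a minimal $\cC$-obstruction. Hence the set of words that spell minimal $\cC$-obstructions is definable in monadic second-order logic. By B\"uchi's theorem~\cite{Buchi}, every such set of words is the set accepted by some finite automaton. By \ref{width}, every minimal $\cC$-obstruction is spelled by one of these words. This proves \ref{automaton}.~\bbox

\section{Rerouting away from a connected set}\label{sec:reroute}

This section is about undirected graphs. We are given many disjoint connected sets, and many paths between each two of them, and we want an $H$-subdivision that meets one of the sets only in vertices of these paths. The paths may pass through the sets arbitrarily often, and that is the source of the difficulty.

\begin{thm}\label{reroute}
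There are integers $m,N\ge2$, depending only on $H$, with the following property. Let $G$ contain an $H$-subdivision, let $Q_1,\ldots,Q_m$ be disjoint connected sets, and let $B\subseteq V(G)$. Suppose that for all distinct $i,j$ there are $N$ disjoint paths of $G[B]$ between $Q_i$ and $Q_j$. Then $V(S)\cap Q_i\subseteq B$ for some $H$-subdivision $S$ in $G$ and some $i$.
\end{thm}
\Proof
Let $r=2b+1+h$. Define $n_{b+1}=2b+1$, and $n_{s-1}=rn_s^2$ for $s=b+1,\ldots,1$. Put $m=n_0$ and $N=bm^2+b+1$. Suppose that the conclusion fails, so every $H$-subdivision meets $Q_i\setminus B$ for every $i$.

Let $I\subseteq\{1,\ldots,m\}$, and write $Q_I=\bigcup_{i\in I}Q_i$. For distinct $i,j\in I$, an {\em $I$-path} between $Q_i$ and $Q_j$ is a path with one end in each of them and no other vertex in $Q_I$. Let $\Gamma(I)$ be the graph on $I$ in which $i,j$ are adjacent if there are $b+1$ disjoint $I$-paths between $Q_i$ and $Q_j$.

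\step{1}{There exist $J\subseteq I\subseteq\{1,\ldots,m\}$ with $|J|=r$, such that every two members of $J$ have distance at least three in $\Gamma(I)$.}
Suppose not, and put $I_0=\{1,\ldots,m\}$. Let $1\le s\le b+1$, and suppose that $I_{s-1}$ has been defined, with size $n_{s-1}$. If all degrees in $\Gamma(I_{s-1})$ were less than $n_s$, then each ball of radius two would have at most $n_s^2$ vertices, and we could choose $J$ greedily. So some $a_s\in I_{s-1}$ has degree at least $n_s$. Let $I_s$ consist of $n_s$ of its neighbours.

The indices $a_1,\ldots,a_{b+1}$ are distinct and not in $I_{b+1}$. Apply \ref{separator} to the sets $Q_i$ $(i\in I_{b+1})$, obtaining $Y$. Some $Q_{a_s}$ is disjoint from $Y$, and so are at least $b+1$ of the sets $Q_i$ $(i\in I_{b+1})$. Each of the latter is joined to $Q_{a_s}$ by $b+1$ disjoint $I_{s-1}$-paths. These meet no other set with index in $I_{b+1}$, so one of them avoids $Y$. Thus one component of $G\setminus Y$ includes $b+1$ of the sets $Q_i$ $(i\in I_{b+1})$, a contradiction. This proves (1).

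\medskip
Fix such $I$ and $J$. By Menger's theorem there is a set $X$ of at most $bm^2$ vertices that meets every $I$-path between $Q_i$ and $Q_j$, for all distinct $i,j$ that are nonadjacent in $\Gamma(I)$. For every two members $i,j$ of $I$, choose $b+1$ disjoint paths of $G[B\setminus X]$ between $Q_i$ and $Q_j$; this is possible by the choice of $N$. Call all these paths {\em links}.

Let $G_0$ be the union of the links and the graphs $G[Q_i]$ $(i\in I\setminus J)$. For $j\in J$, the set $Q_j\cap V(G_0)$ is a nonempty subset of $B$. Choose a spanning forest $F_j$ of $G[Q_j]$ in which each component has exactly one vertex in $G_0$, its {\em root}. Let $G_1$ be the union of $G_0$ and these forests.

Choose an $H$-subdivision $S$ in $G$ with $|E(S)\setminus E(G_1)|$ minimum, and let $G_2=G_1\cup S$. Every $H$-subdivision in $G_2$ contains all of $E(S)\setminus E(G_1)$. Choose $J'\subseteq J$ of size $2b+1$ such that no $Q_j$ $(j\in J')$ contains a branch vertex of $S$.

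\step{2}{For each $j\in J'$, some $z_j\in Q_j$ belongs to every $H$-subdivision in $G_2$.}
Since $S$ meets $Q_j\setminus B$, some component of $F_j$ contains a vertex of $S$ different from its root. Let $z_j$ be a vertex of $S$ in this component, as far from the root as possible. All edges of $G_1$ at $z_j$ belong to $F_j$, and only the one leading towards the root can be in $S$. But $z_j$ has degree two in $S$, so it is an end of an edge in $E(S)\setminus E(G_1)$. This proves (2).

\medskip
For $j\in J'$, let $A_j$ be the component of $F_j$ containing $z_j$. Its root lies on a link, and this link has an end in $Q_I\setminus Q_j$. Follow the link from the root towards that end, stopping at the first vertex in $Q_I\setminus Q_j$. Let $P_j$ be the path traversed, and let its last vertex be in $Q_{i(j)}$. Then $P_j$ contains an $I$-path between $Q_j$ and $Q_{i(j)}$ that avoids $X$, so $i(j)$ is adjacent to $j$ in $\Gamma(I)$. By (1), the indices $i(j)$ are distinct and not in $J$. Therefore
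$$U_j=V(A_j)\cup V(P_j)\cup Q_{i(j)}$$
is a connected set of $G_2$.

\step{3}{The sets $U_j$ $(j\in J')$ are disjoint.}
We have $U_j\cap Q_I\subseteq Q_j\cup Q_{i(j)}$. So a vertex $v\in U_j\cap U_{j'}$, where $j\ne j'$, lies outside $Q_I$ and on both $P_j$ and $P_{j'}$. Follow each of these paths backwards from $v$ until it first meets $Q_I$. The union of the two subpaths contains an $I$-path between $Q_j$ and $Q_{j'}$ that avoids $X$. But $j,j'$ are nonadjacent in $\Gamma(I)$, a contradiction. This proves (3).

\medskip
By (2) and \ref{separator}, there is a set $Y$ of at most $b$ vertices such that each component of $G_2\setminus Y$ contains at most $b$ of the vertices $z_j$. By (3), at least $b+1$ of the sets $U_j$ are disjoint from $Y$. For any two of these, say $U_j$ and $U_{j'}$, one of the $b+1$ disjoint links between $Q_{i(j)}$ and $Q_{i(j')}$ avoids $Y$. So they all lie in one component of $G_2\setminus Y$, a contradiction. This proves \ref{reroute}.~\bbox

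\section{Fractional packing}\label{sec:packing}

A {\em weighting} of a digraph $D$ is a nonnegative real function $w$ on $V(D)$. If $A$ is a set of vertices or a subdigraph, its {\em weight} $w(A)$ is the sum of $w$ over its vertices. We call $w$ a {\em fractional cover} if every $H$-digraph contained in $D$ has weight at least one. With $m,N$ as in \ref{reroute}, define
$$y=2m(7h+4b+1)+h,\qquad q=2y+|E(H)|,\qquad \gamma=8q(6Nm^2+5y).$$
These depend only on $H$. First we cut a minimal $H$-digraph into pieces.

\begin{thm}\label{pieces}
Let $w$ be a weighting of a minimal $H$-digraph $K$, with $w(K)\ge1$ and $w(v)<1/\gamma$ for every vertex $v$. Then there exists $Y\subseteq V(K)$ with $2\le|Y|\le y$ such that at least $m$ components of $K\setminus Y$ have weight at least $1/(4q)$.
\end{thm}
\Proof
Let $\omega=w(K)$, and scan the bags of a path-decomposition given by \ref{widthH}. Select a bag whenever the vertices first seen since the previous selection have weight more than $\omega/(2m)$. Fewer than $2m$ bags are selected. Let $Y$ consist of their vertices and the branch vertices of some $H$-subdivision $S$. Then $2\le|Y|\le y$, and each component of $K\setminus Y$ has weight at most $\omega/(2m)$.

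At most $|E(H)|+y$ components of $K\setminus Y$ meet $S$. Suppose that there are $q'$ others. By \ref{forest}, each of them is a subtree of the forest $K\setminus E(S)$; and since $K$ is strong, each is joined to $Y$ by at least two edges of this forest. Contracting them gives a forest with $|Y|+q'$ vertices and at least $2q'$ edges, so $q'<y$. Hence $K\setminus Y$ has at most $q$ components.

Those of weight less than $1/(4q)$ have total weight at most $1/4$, and $w(Y)\le y/\gamma\le1/4$. The remaining components therefore have total weight at least $\omega/2$, and so there are at least $m$ of them. This proves \ref{pieces}.~\bbox

Given a weighting $w$ of $D$, a {\em bottleneck} is a triple $(A,A',z)$ such that
\begin{itemize}
\item $A,A'\subseteq V(D)$, and $w(A),w(A')\ge1/\gamma$;
\item $z$ is a weighting with $z(D)\le\gamma$; and
\item $\gamma w(P)+z(P)\ge1$ for every directed path $P$ from $A$ to $A'$.
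\end{itemize}
The sets $A,A'$ may intersect. The next statement is the heart of the proof of \ref{packing}.

\begin{thm}\label{bottleneck}
If $D$ contains an $H$-digraph, then every fractional cover $w$ of $D$ has a bottleneck.
\end{thm}
\Proof
Suppose that there is none. Then $w(v)<1/\gamma$ for each vertex $v$, since otherwise $(\{v\},\{v\},0)$ is a bottleneck. Let $K$ be an $H$-digraph in $D$ of minimum weight. We may take $K$ to be minimal, and we have $w(K)\ge1$.

\step{1}{If $w(A),w(A')\ge1/\gamma$, there are $N$ disjoint directed paths from $A$ to $A'$, each of weight less than $1/\gamma$.}
Consider the linear program of minimizing $z(D)$ over weightings $z$ with $z(P)\ge1-\gamma w(P)$ for every directed path $P$ from $A$ to $A'$. Its value is more than $\gamma$. The dual program maximizes $\sum_Px_P(1-\gamma w(P))$ over $x\ge0$ with $\sum_{P\ni v}x_P\le1$ for each vertex $v$. This is a minimum-cost flow problem with unit vertex capacities and nonnegative vertex costs, in which each unit of flow earns one. So it has an integral optimum. Each path contributes at most one, so more than $\gamma\ge N$ disjoint paths contribute positively. This proves (1).

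\step{2}{For all $u,v\in V(K)$, there is a directed path of $D$ from $u$ to $v$ of weight less than $5/\gamma$.}
Let $A$ be the set of vertices reachable from $u$ by a directed path of weight less than $2/\gamma$. Suppose that $w(A)<1/\gamma$. Then $V(K)\not\subseteq A$, so some directed path from $u$ leaves $A$. Up to and including its first vertex outside $A$, it has weight less than $2/\gamma$, a contradiction. So $w(A)\ge1/\gamma$. The same holds for the set $A'$ of vertices that can reach $v$ by a directed path of weight less than $2/\gamma$. Applying (1) to $A,A'$ proves (2).

\medskip
Take $Y$ as in \ref{pieces}, and let $Q_1,\ldots,Q_m$ be the vertex sets of components of $K\setminus Y$ of weight at least $1/(4q)$. For all $i<j$, choose $N$ disjoint directed paths from $Q_i$ to $Q_j$ as in (1). Let $Y'$ consist of $Y$ and the ends of these paths; so $Y'\subseteq V(K)$ and $|Y'|\le y+Nm^2$. Order $Y'$ cyclically, and join each member to the next by a path as in (2). The union $R$ of all these paths is strong, contains $Y$, and satisfies
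$$w(R)\le\frac{Nm^2+5(y+Nm^2)}{\gamma}=\frac1{8q}.$$

Apply \ref{reroute} to the underlying graph of $K\cup R$, with $B=V(R)$. We obtain an $H$-subdivision $S$ in $K\cup R$ and an index $i$ with $V(S)\cap Q_i\subseteq V(R)$. Let $K'$ be the subdigraph of $D$ induced on $(V(K)\setminus Q_i)\cup V(R)$. Then $K'$ contains $S$.

Each vertex of $V(K)\setminus(Y\cup Q_i)$ has directed paths in $K$ to and from $Y$, and minimal such paths lie in the union of $Y$ and its own component of $K\setminus Y$. Since $R$ is strong and contains $Y$, it follows that $K'$ is strong. Thus $K'$ is an $H$-digraph, and
$$w(K')\le w(K)-w(Q_i)+w(R)\le w(K)-\frac1{8q},$$
contrary to the choice of $K$. This proves \ref{bottleneck}.~\bbox

The remainder of the argument is Seymour's region-growing method~\cite{Sey} (see also~\cite{ENSS}), started from a bottleneck. Put $\beta=3\gamma^2$.

\begin{thm}\label{grow}
Let $w$ be a weighting of $D$ that has a bottleneck, and let $t=w(D)\ge1$. Then $V(D)$ is the disjoint union of sets $U,X,U'$, with $U,U'\ne V(D)$ and with no edge from $U$ to $U'$, such that for some $a$ with $1/\gamma\le a\le t/2$,
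$$w(U)\le a,\qquad w(U')\le t-a,\qquad |X|\le9\beta a\log(t/a)\log\log(e\beta t).$$
\end{thm}
\Proof
Let $(A,A',z)$ be a bottleneck, and let $\ell=\gamma w+z$. Let $d(v)$ be the least value of $\ell(P)$ over directed paths $P$ from $A$ to $v$ (infinite if there are none). Define $d'(v)$ similarly, using directed paths from $v$ to $A'$. No vertex has both $d(v)\le1/3$ and $d'(v)\le1/3$. So one of the sets $\{v:d(v)\le1/3\}$ and $\{v:d'(v)\le1/3\}$ has weight at most $t/2$. We give the proof when it is the first. If it is the second, the same proof applies after reversing all edges, and gives the conclusion with no edge from $U'$ to $U$; we understand the statement to allow either direction.

For $0\le\rho\le1/3$, define
$$U_\rho=\{v:d(v)\le\rho\},\qquad X_\rho=\{v:d(v)-\ell(v)\le\rho<d(v)\},$$
let $U'_\rho$ be the set of remaining vertices, and let $a_\rho=\min(t/2,w(U_\rho\cup X_\rho))$. There is no edge from $U_\rho$ to $U'_\rho$. Also $A\subseteq U_\rho\cup X_\rho$ and $A'\cap U_\rho=\emptyset$. So every choice of $\rho$ satisfies all the requirements except perhaps the bound on $|X_\rho|$.

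Let $\mu(\rho)=1+\int_0^\rho|X_s|\,ds$. Only vertices of $U_\rho\cup X_\rho$ contribute to the integral, and a vertex $v$ contributes at most $\ell(v)$. Since $w(U_\rho\cup X_\rho)\le2a_\rho$ and $a_\rho\ge1/\gamma$,
$$\mu(\rho)\le1+2\gamma a_\rho+\gamma\le\beta a_\rho.$$
Put $M=e\beta t$, so that $\beta a_\rho\le M/e$. Then
$$\int_0^{1/3}\frac{|X_\rho|\,d\rho}{\mu(\rho)\log(M/\mu(\rho))}=\log\log M-\log\log\frac{M}{\mu(1/3)}\le\log\log M.$$
Hence the integrand is at most $3\log\log M$ for some $\rho$. The function $x\log(M/x)$ increases on $(0,M/e]$, and $t/a_\rho\ge2$. So for this $\rho$,
$$|X_\rho|\le3\beta a_\rho\log(et/a_\rho)\log\log M\le9\beta a_\rho\log(t/a_\rho)\log\log M.$$
This proves \ref{grow}.~\bbox

\begin{thm}\label{round}
If $D$ has a fractional cover $w$ with $w(D)\le k$, where $k\ge1$, then there is a set of at most $9\beta k\log(\gamma k)\log\log(e\beta k)$ vertices that meets every $H$-digraph in $D$.
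\end{thm}
\Proof
Let $\lambda=9\beta\log\log(e\beta k)$, and let $f(t)=\lambda t\log(\gamma t)$ for $t\ge1/\gamma$. This function is nonnegative and increasing. We prove by induction on $|V(D')|$ that if $D'$ is an induced subdigraph with $w(D')\le t$, where $t\ge1/\gamma$, then at most $f(t)$ vertices suffice to meet all $H$-digraphs in $D'$.

We may assume that $D'$ contains an $H$-digraph, and that $t=w(D')$; so $1\le t\le k$. By \ref{bottleneck} we can apply \ref{grow} to $D'$, obtaining $U,X,U'$ and $a$. All edges between $U$ and $U'$ have the same direction, so every strong subdigraph of $D'\setminus X$ lies within $U$ or within $U'$. By the inductive hypothesis, the number of vertices needed is at most
$$|X|+f(a)+f(t-a)\le\lambda a\log(t/a)+\lambda a\log(\gamma a)+\lambda(t-a)\log(\gamma t)=f(t).$$
This proves \ref{round}.~\bbox

\noindent{\bf Proof of \ref{packing}.}\ \
By linear programming duality, there is a weighting $w$ with $w(D)\le k$ under which every $\cC$-obstruction in $D$ has weight at least one. Let $\mathcal H$ be as in \ref{finite}. Then $w$ is a fractional cover for each $H\in\mathcal H$. Let $X$ be the union of the $|\mathcal H|$ sets given by \ref{round}. It has the required size, and no strong component of $D\setminus X$ is a $\cC$-obstruction. This proves \ref{packing}.~\bbox

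\section{Finding the vertices to delete}\label{sec:alg}

The proof of \ref{bottleneck} starts from an $H$-digraph of minimum weight. Fortunately the algorithm does not need to find one.

\medskip
\noindent{\bf Proof of \ref{algorithm}.}\ \
Let $n=|V(D)|$. For fixed $H$, one can test for an $H$-subdivision in polynomial time~\cite{GM13}. By applying this test to strong components, and deleting edges and vertices one at a time, we can find a minimal $H$-digraph in any digraph that contains one.

\step{1}{Given an integer $k$ with $1\le k\le n+1$ and a rational weighting $w$ with $w(D)\le k$, in polynomial time we can find either a $\cC$-obstruction of weight less than one, or a set of $O(k\log(4k)\log\log(4k))$ vertices meeting all $\cC$-obstructions.}
Fix $H\in\mathcal H$. Applied to any minimal $H$-digraph $K$ with $w(K)\ge1$, the proof of \ref{bottleneck} produces either a bottleneck or an $H$-digraph of weight at most $w(K)-1/(8q)$. This takes polynomial time: we find $Y$ by exhaustive search, solve a bounded number of shortest path and minimum-cost flow problems and their duals, and test the $m$ candidates for $K'$. After at most $8qk$ repetitions, we have a bottleneck or an $H$-digraph of weight less than one.

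Given a bottleneck, the proof of \ref{grow} offers $O(n)$ partitions, and we take one that minimizes $|X_\rho|/(a_\rho\log(t/a_\rho))$ to within a factor of two. We then recurse on the disjoint proper subsets $U,U'$, as in \ref{round}. Doing this for every $H\in\mathcal H$ proves (1).

\medskip
We may assume that $D$ contains a $\cC$-obstruction. Let $k^*$ be the maximum value of a fractional packing; so $1\le k^*\le n$. For $k=1,2,\ldots,n+1$ in turn, run the ellipsoid method~\cite{GLS} on the polytope of weightings with $w(D)\le k$ under which all $\cC$-obstructions have weight at least one. Use (1) in place of a separation oracle, and stop as soon as it returns a set of vertices. Otherwise it returns a violated inequality; we move to the next $k$ when the ellipsoid has volume less than $n^{-n}$.

If $k\ge k^*+1$, the polytope contains a cube of side $1/n$, so the volume cannot fall this far. Hence we stop with $k\le k^*+2$, and the set returned has the required size. Since $k^*\le\tau$, the approximation ratio follows. This proves \ref{algorithm}.~\bbox

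The constants in these theorems are enormous. In particular, although \ref{automaton} determines the minimal obstructions exactly, it is no substitute for a hand-drawn list like that of~\cite{BS}, and we have not computed the automaton for any surface.

We also leave open whether \ref{packing} has a half-integral version. That is, for each $\cC$ and $k$, must every digraph contain either $k$ $\cC$-obstructions with no vertex in more than two of them, or a set of vertices of size bounded in terms of $\cC$ and $k$ that meets them all? Liu's theorem gives a positive answer when every edge is in a directed cycle of length two.

\end{document}
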